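# Runs of coefficients and the number of unimodular zeros of self-reciprocal polynomials

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification.* 11C08, 26C10, 30C15, 42A05.

*Key words.* Self-reciprocal polynomials, cosine polynomials, restricted coefficients, zeros on the unit circle, Littlewood's Problem 22.

**Abstract.** Let $\mathcal A$ be a set of $N$ nonnegative integers that is a union of $K$ intervals. We prove that $\sum_{a\in\mathcal A}\cos(at)$ has at least
$$N^{c/\log K}$$
zeros in a period whenever $2\le K\le\exp(c\sqrt{\log N})$. The earlier lower bound for such sets was logarithmic in $N$. For $K\ge(\log N)^C$ we show that our exponent is sharp up to a factor $\log\log N$. Consequently, the least possible value of the number of intervals plus the number of zeros is
$$\exp\big((\log N)^{1/2+o(1)}\big).$$
The same results hold for self-reciprocal Littlewood polynomials of degree $N$ with $K$ sign changes in their coefficients. The lower bound follows from a theorem that applies to every finite set of real coefficients and restricts the coefficients on only one range of scales.

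## 1. Introduction and Notation

A polynomial $P(z)=\sum_{j=0}^n a_jz^j$ is *self-reciprocal* if $a_j=a_{n-j}$ for all $j$. Our polynomials have real coefficients and are not identically zero. A *Littlewood polynomial* has all its coefficients in $\{-1,1\}$.

As in [7], $\mathrm{NZ}(P)$ is the number of zeros of $P$ on the unit circle, counted with multiplicity, $\mathrm{NC}(P)$ is the number of its nonzero coefficients, and
$$\mathrm{NC}_k(P):=|\{u:\ 0\le u\le n-k+1,\ a_u+\dots+a_{u+k-1}\ne0\}|.$$
For a finite set $\mathcal A$ of nonnegative integers put
$$T_{\mathcal A}(t):=\sum_{a\in\mathcal A}\cos(at),$$
and let $\mathrm{NZ}(T_{\mathcal A})$ be its number of zeros in a period. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

Littlewood [11, Problem 22] asked for the minimum $Z(N)$ of $\mathrm{NZ}(T_{\mathcal A})$ over sets of size $N$, and suggested that it is close to $N$. Borwein, Erdélyi, Ferguson and Lockhart [5] disproved this. Juškevičius and Sahasrabudhe [9] and Konyagin [10] refined their examples to have $O((N\log N)^{2/3})$ zeros.

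That $Z(N)\to\infty$ was proved by Erdélyi [7] and by Sahasrabudhe [13]. Erdélyi's result is the following.

**Theorem 1.1** ([7]). *Let $P_{2n}$ be self-reciprocal polynomials with coefficients in a fixed finite subset of $\mathbb R$. If $\mathrm{NC}_k(P_{2n})\to\infty$ for every $k$, then $\mathrm{NZ}(P_{2n})\to\infty$.*

Conrey's question, recorded in [7], asks how fast $Z(N)$ grows. The triple logarithmic bounds of [13] and [8] were improved by Bedert [3] to $Z(N)\ge(\log\log N)^{1-o(1)}$. Bedert [2] also proved that the number of unimodular zeros of a self-reciprocal Littlewood polynomial tends to infinity with its degree. Littlewood polynomials with a single sign change in their coefficients were studied in [4].

The proofs of these lower bounds have two steps. The first shows that a polynomial with few zeros has piecewise periodic coefficients. The second shows that such a polynomial has many zeros. The sharpest form of the second step that we know is this.

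**Theorem 1.2** ([3, Proposition 3.1]). *Let $T$ be a cosine polynomial with integer coefficients of modulus at most $M$. Suppose its coefficient sequence splits into $K$ intervals, on each of which it has period $k$. If $T$ has $d$ sign changes in a period, then*
$$d\,Mk^2\log(Kk)\ge c\log|T(0)|.$$

We show that, apart from the dependence on the other parameters, $d$ can be replaced by $\log d$ here. For $k=1$ we show that the resulting relation between $K$ and $d$ is essentially the true one.

This answers Conrey's question for sets with few runs, up to a factor $\log\log N$ in the exponent. It does not determine the unrestricted minimum $Z(N)$, since our lower bound says nothing about sequences that have very many runs at every scale.

Theorem 1.2 rests on the solution of Littlewood's $L^1$ conjecture, which we do not use. Instead we show that, if there are $d$ zeros, the number of visible jumps of the coefficient sequence grows by a constant factor each time the resolution is refined by a fixed power of $Kd$. The argument uses the Cauchy–Schwarz inequality to obtain additive triples from a sign condition. That idea goes back to Roth's work [12] on Chowla's cosine problem. The new point is to weight the count by the polynomial itself, so that the boundedness of the coefficients forces a constant proportion of all possible triples at every scale.

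Our construction borrows three ideas:

- dominating the oscillation of the Dirichlet kernel, from [5];
- repairing the small values of a polynomial by a step function with suitable signs, from [1];
- sampling Fourier coefficients at random, as in [6].

It also uses the following theorem of Balister, Bollobás, Morris, Sahasrabudhe and Tiba.

**Theorem 1.3** ([1]). *For every $q\ge2$ there is a Littlewood polynomial $U$ of degree $q$ with $c\sqrt q\le|U(z)|\le C\sqrt q$ on the unit circle.*

A *step function* is a real, compactly supported, piecewise constant function on $\mathbb R$ with finitely many jumps. Its values at the jumps are ignored. If $f$ has the jump $b_x=f(x+)-f(x-)$ at $x$, put
$$\operatorname{Var}f:=\sum_x|b_x|,\qquad Gf(t):=t\int_{\mathbb R}f(x)e^{ixt}\,dx=i\sum_xb_xe^{ixt}.$$
Then $|Gf|\le\operatorname{Var}f$ on $\mathbb R$, and $Gf$ is real if $f$ is even.

The *profile* $\varphi_P$ of $P$ equals $a_j$ on the unit interval centered at $j-n/2$, for $0\le j\le n$, and vanishes elsewhere. It has $\mathrm{NC}((z-1)P)$ jumps, it is even if $P$ is self-reciprocal, and
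$$G\varphi_P(t)=2\sin(t/2)\,e^{-int/2}P(e^{it}).\tag{1.1}$$

## 2. New Results

Every finite set of real numbers satisfies the assumption on $S$ below after adjoining $0$ and rescaling.

**Theorem 2.1.** *Let $M\ge1$ and $0\in S\subset[-M,M]$, and suppose distinct elements of $S$ differ by at least $1$. Let $P$ be self-reciprocal with coefficients in $S$. Let $E\ge1$ and $N,X>0$. Suppose there is an even step function $\varphi:\mathbb R\to S$ with at most $K$ jumps such that*

(i) *$\varphi=\varphi_P$ on $[-X^2/E,X^2/E]$, outside a set of measure at most $E$;*

(ii) *$\varphi$ takes two different constant values on two subintervals of $[-X,X]$ of length $N$.*

*Then*
$$\mathrm{NZ}(P)+1\ge\frac1{2KM}\Big(\frac NE\Big)^{c/(M^2\log K)}.$$

The first corollary should be compared with Theorem 1.2.

**Corollary 2.2.** *Let $P$ be self-reciprocal with integer coefficients of modulus at most $M$. Let $k\ge1$ and $K:=\mathrm{NC}((z^k-1)P)$. Then*
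$$\mathrm{NZ}(P)+k\ge\frac1{4kKM}\,\mathrm{NC}_k(P)^{c/(k^2M^2\log K)}.$$

In the next corollary the set $\mathcal A$ is arbitrary outside one window.

**Corollary 2.3.** *Let $\mathcal A$ be a finite set of nonnegative integers, and let $X\ge B\ge4$ and $K\ge2$. Suppose $\mathcal A\cap[X/B,BX]$ is a union of at most $K$ intervals of integers. Suppose also that $\mathcal A$ and its complement each contain at least $X/\sqrt B$ integers from $[X/B,X]$. Then*
$$\mathrm{NZ}(T_{\mathcal A})+1\ge cK^{-1}B^{c/\log K}.$$

Let $Z(N,K)$ be the minimum of $\mathrm{NZ}(T_{\mathcal A})$ over sets of size $N$ that are unions of at most $K$ intervals. Let $Z_{\mathcal L}(N,K)$ be the minimum of $\mathrm{NZ}(P)$ over self-reciprocal Littlewood polynomials of degree $N$ whose coefficients change sign at most $K$ times. Our second theorem shows that the factor $1/\log K$ in the exponents above is necessary.

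**Theorem 2.4.** *If $N$ is sufficiently large and $(\log N)^C\le K\le\exp\sqrt{\log N\log\log N}$, then*
$$Z(N,K),\ Z_{\mathcal L}(N,K)\le N^{C\log\log N/\log K}.$$

**Corollary 2.5.** *If $N$ is sufficiently large and $(\log N)^C\le K\le\exp(c\sqrt{\log N})$, then*
$$N^{c/\log K}\le Z(N,K),\ Z_{\mathcal L}(N,K)\le N^{C\log\log N/\log K}.$$
*The lower bound also holds for $2\le K\le(\log N)^C$. In particular, if $\log K=(\log N)^\beta$ with fixed $0<\beta<1/2$, then both minima are $\exp((\log N)^{1-\beta+o(1)})$.*

**Corollary 2.6.** *For sufficiently large $N$,*
$$\exp\big(c\sqrt{\log N}\big)\le\min_{K\ge2}\big(K+Z(N,K)\big)\le\exp\big(C\sqrt{\log N\log\log N}\big).$$
*The same holds with $Z_{\mathcal L}$ in place of $Z$.*

## 3. Lemmas

The first three lemmas are for Theorem 2.1. Given $\kappa>0$, let $\omega$ be the density of a sum of three independent random variables, each uniform on $[-\kappa,\kappa]$. It is supported in $[-3\kappa,3\kappa]$, and
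$$\widehat\omega(x)=\Big(\frac{\sin\kappa x}{\kappa x}\Big)^3,\qquad|\widehat\omega|\le1,\qquad|\widehat\omega'|\le3\kappa.$$

**Lemma 3.1.** *Let $f$ be a step function with $|f|\le1$ that vanishes on $[-U,U]$ outside a set of measure at most $E$. If $\kappa U\ge1$, then*
$$|(Gf*\omega)(t)|\le C(|t|+\kappa)(E+\kappa^{-3}U^{-2}).$$

*Proof.* We have
$$(Gf*\omega)(t)=\int f(x)e^{ixt}\big(t\widehat\omega(x)-i\widehat\omega'(x)\big)\,dx.$$
For $|x|\le U$ use the bounds above. For $|x|>U$ use $|\widehat\omega(x)|\le|\kappa x|^{-3}$ and $|\widehat\omega'(x)|\le6\kappa|\kappa x|^{-3}$. ∎

Given a step function $\psi$ and a set $\mathcal J$ of its jump points, a *triple* means $(x_1,x_2,x_3)$, where $x_1$ is any jump point of $\psi$ and $x_2,x_3\in\mathcal J$. The next lemma is the main step.

**Lemma 3.2.** *There is an absolute constant $C_0$ with the following property. Let $M\ge1$, $Y\ge4$, $\Lambda\ge Y^{C_0}$, $0<\sigma\le1$ and $0<\kappa\le\sigma\Lambda^{-2}$.*

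*Let $\psi$ be an even step function with $|\psi|\le M$ and $\operatorname{Var}\psi\le Y$, whose jumps all have modulus at least $1$. Let $\mathcal J=-\mathcal J$ be a nonempty set of its jump points. Let $F$ be a continuous real function whose zero set is $2\pi$-periodic, with at most $Y$ points in a period. Suppose that*

(a) *$|((F-G\psi)*\omega)(t)|\le(|t|+\kappa)/(\Lambda\sigma)$ for all real $t$;*

(b) *every $x\in\mathcal J$ satisfies $\kappa|x|\le1/\Lambda$ and is at distance at least $\Lambda/\sigma$ from every other jump point of $\psi$.*

*Then at least $|\mathcal J|^2/(8M^2)$ triples satisfy*
$$\frac1{\Lambda\sigma}<|x_1+x_2+x_3|\le\frac{\Lambda^2}\sigma.\tag{3.1}$$

*Proof.* Let $b_x$ be the jumps of $\psi$ and $\epsilon_x:=\operatorname{sgn}b_x$. Define
$$g(t):=(G\psi*\omega)(t)=i\sum_xb_x\widehat\omega(x)e^{ixt},\qquad p(t):=i\sum_{x\in\mathcal J}\epsilon_xe^{ixt}.$$
Since $b_{-x}=-b_x$, both functions are real. Both are bounded by $Y$.

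Let $t,\gamma,\gamma'$ be independent centered Gaussian variables with standard deviations $\sigma$, $\sigma/\Lambda$, $\sigma/\Lambda$. Put $s:=t+\gamma$, $s':=t+\gamma'$, and
$$\mathcal I:=\mathbb E\big[g(s)g(s')p(s')^2\big].$$
We estimate $\mathcal I$ from below and from above.

*Lower estimate.* The density of $t$ modulo $2\pi$ is at most $1/\sigma$. Condition on $\gamma$ and $\gamma'$. It follows that the probability that $F$ has a zero within $3\kappa$ of the segment between $s$ and $s'$ is at most
$$Y\sigma^{-1}\big(\mathbb E|\gamma-\gamma'|+6\kappa\big)\le CY/\Lambda.$$
Outside this event, $F*\omega$ has the same sign at $s$ and $s'$. If nevertheless $g(s)g(s')<0$, then $g$ and $F*\omega$ have opposite signs at one of the two points. By (a), $|g|\le(|s|+|s'|+\kappa)/(\Lambda\sigma)$ at that point. The expectation of this bound is $O(1/\Lambda)$. Hence
$$\mathcal I\ge\mathbb E\big[|g(s)|\,|g(s')|\,p(s')^2\big]-CY^5/\Lambda.$$

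Given $t$, the variables $s$ and $s'$ are independent and identically distributed. So the Cauchy–Schwarz inequality shows that the last expectation is
$$\mathbb E\Big[\mathbb E\big(|g(s)|\,\big|\,t\big)\,\mathbb E\big(|g(s)|p(s)^2\,\big|\,t\big)\Big]\ge\mathbb E\Big[\mathbb E\big(g(s)p(s)\,\big|\,t\big)^2\Big]\ge\big(\mathbb E[g(s)p(s)]\big)^2.$$
As $p=\overline p$,
$$\mathbb E[g(s)p(s)]=\sum_x\sum_{x'\in\mathcal J}b_x\epsilon_{x'}\widehat\omega(x)\,\mathbb Ee^{i(x-x')s}.$$
By (b), each diagonal term is at least $1-3/\Lambda$, and $|\mathbb Ee^{i(x-x')s}|\le e^{-\Lambda^2/2}$ in the other terms. Therefore
$$\mathcal I\ge|\mathcal J|^2-CY^5/\Lambda.\tag{3.2}$$

*Upper estimate.* Put
$$\Phi(x,y):=\mathbb Ee^{i(xs+ys')}=\exp\Big(-\frac{\sigma^2}2\Big((x+y)^2+\frac{x^2+y^2}{\Lambda^2}\Big)\Big),\qquad B(y):=\sum_xb_x\Phi(x,y).$$
We have
$$|1-\widehat\omega(x)|\,\Phi(x,y)\le3\kappa|x|\,e^{-\sigma^2x^2/(2\Lambda^2)}\le3\kappa\Lambda/\sigma\le3/\Lambda.$$
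Expanding the four factors in $\mathcal I$ thus gives
$$\mathcal I=\sum_{\text{triples}}b_{x_1}\widehat\omega(x_1)\epsilon_{x_2}\epsilon_{x_3}B(x_1+x_2+x_3)+O(Y^4/\Lambda).$$

As a function of $x$, $\Phi(x,y)$ is a Gaussian, so its total variation is twice its maximum. Integration by parts yields
$$|B(y)|=\Big|\int\psi(x)\,\partial_x\Phi(x,y)\,dx\Big|\le2Me^{-\sigma^2y^2/(2\Lambda^2)}.$$
Also $B(0)=0$, because $b_x$ is odd and $\Phi(x,0)$ is even. Since $|\partial_y\Phi|\le\mathbb E|s'|\le2\sigma$, we get $|B(y)|\le2Y\sigma|y|$.

These two bounds show that $|B(x_1+x_2+x_3)|\le2Y/\Lambda$ for every triple that violates (3.1). (For the first one, note that we may use $\sup|\psi|\le Y$ in place of $M$.) A triple that satisfies (3.1) contributes at most $2M\cdot2M$. If there are $\mathcal N$ such triples, then
$$\mathcal I\le4M^2\mathcal N+CY^4/\Lambda.$$
For $C_0$ large, this and (3.2) give $4M^2\mathcal N\ge|\mathcal J|^2/2$. ∎

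**Lemma 3.3.** *Let $\varphi:\mathbb R\to S$ be an even step function with at most $K$ jumps that satisfies condition* (ii) *of Theorem 2.1. Let $\rho\ge2$ and $m:=\lfloor\log K/\log(4/3)\rfloor+1$, and suppose $K\rho^mE<N$.*

*Then there are a number $h\in[E,X/\rho]$, an even step function $\psi:\mathbb R\to S$ with at most $K$ jumps, and a nonempty set $\mathcal J=-\mathcal J\subset[-9K^4X,9K^4X]$ of jump points of $\psi$ such that*

(a) *$\psi=\varphi$ outside a set of measure at most $Kh$;*

(b) *each point of $\mathcal J$ is at distance more than $\rho h$ from every other jump point of $\psi$;*

(c) *at most $2|\mathcal J|^2$ triples satisfy $|x_1+x_2+x_3|\le\rho h/2$.*

*Proof.* For $h>0$, divide the jump points of $\varphi$ into maximal chains whose consecutive distances are at most $h$. Call the convex hull of a chain an *$h$-cluster*. The $h$-clusters have total length at most $Kh$, and they are more than $h$ apart.

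Obtain $\varphi_h$ from $\varphi$ by moving all the jumps in each cluster to its midpoint, where they may cancel. Then $\varphi_h$ is even, takes values in $S$, and equals $\varphi$ outside the clusters.

For $0\le j\le m$ put $h_j:=\rho^jE$ and $X_j:=3^{m-j+1}X$. Let $\nu_j$ be the number of jumps of $\varphi_{h_j}$ in $[-X_j,X_j]$. Note that $Kh_j<N\le X$. So $\varphi_{h_j}=\varphi$ on the two intervals in (ii), and $1\le\nu_j\le K$. Since $(4/3)^m>K$, there is a $j<m$ with $\nu_j\le\frac43\nu_{j+1}$. Put $h:=h_j$ and $\psi:=\varphi_h$.

Each jump counted by $\nu_{j+1}$ is the midpoint of a $\rho h$-cluster with nonzero total jump. Such a cluster contains at least one jump point of $\psi$, and all its points satisfy $|x|\le X_{j+1}+X/2\le X_j$. Hence at least
$$2\nu_{j+1}-\nu_j\ge\nu_j/2$$
of these clusters contain exactly one jump point of $\psi$. Let $\mathcal J$ be the set of those points. It is symmetric, and $X_j\le3^{m+1}X\le9K^4X$. Properties (a) and (b) hold by construction.

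For a triple as in (c),
$$|x_1|\le2X_{j+1}+X+\rho h/2\le3X_{j+1}=X_j.$$
So there are at most $\nu_j\le2|\mathcal J|$ choices for $x_1$. Given $x_1$ and $x_2$, property (b) leaves at most one choice for $x_3$. ∎

The remaining lemmas are for Theorem 2.4. From now on $n$ is sufficiently large and $L:=\log n$. We write $\mathbb T:=\mathbb R/2\pi\mathbb Z$, and measures on tori are normalized.

**Lemma 3.4.** *For every integer $q\ge2$ there is an even real trigonometric polynomial $v$ of degree at most $Cq$ with the following properties. Its Fourier coefficients are $\pm1$ on two intervals of $q+1$ nonzero integers and vanish elsewhere. Moreover $c\sqrt q\le\max|v|\le C\sqrt q$, and $u:=|v|/\max|v|$ is $Cq$-Lipschitz and satisfies $\int_{\mathbb T}u^{-1/2}\le C$.*

*Proof.* Take $U$ from Theorem 1.3. Bernstein's inequality gives $|U'/U|\le C_1q$ on the unit circle, with an absolute constant $C_1\ge1$. Put $b:=\lceil2C_1q\rceil$ and
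$$v(y):=2\operatorname{Re}\big(e^{iby}U(e^{iy})\big)=2|U(e^{iy})|\cos\alpha(y),$$
where $\alpha$ is a continuous argument. Then $b/2\le\alpha'\le3b/2$. Changing variables to $\alpha$ gives $\int|\cos\alpha(y)|^{-1/2}\le C$. The Lipschitz bound follows from Bernstein's inequality, and the other assertions are immediate. ∎

A *layer* consists of an odd positive integer $w$ (its width), positive integers $\lambda_1,\dots,\lambda_D$ (its frequencies), and two even, finitely supported real functions $a,\mu$ of $j=(j_0,\dots,j_D)\in\mathbb Z^{D+1}$. We require
$$|a|\le\mu\le1,\qquad\mu(j)=0\ \text{ if }j_D=0.$$
With $e_0:=(1,0,\dots,0)$ put
$$\Pi(y):=\sum_ja(j)e^{ij\cdot y},\qquad\|\mu\|:=\sum_j\mu(j),\qquad V(\mu):=\sum_j|\mu(j+e_0)-\mu(j)|.$$
The layer is *exact* if $\mu=|a|$ takes only the values $0$ and $1$.

The next lemma supplies pairs $(a,\mu)$ for which $|\Pi|$ is prescribed.

**Lemma 3.5.** *Let $Q\le Q_0$ be even positive integers, and put $Q_1=\dots=Q_{19}:=Q$. Divide $\mathbb T^{20}$ into boxes by cutting the coordinate $y_l$ at the multiples of $2\pi/Q_l$, for $0\le l\le19$. Let $W\ge0$ be even, constant on each open box, and independent of $y_{19}$. Let $J\le n$ be a positive integer and $\eta>0$. Suppose that*
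$$L^2\|W\|_2^2\,Q_0\le Q^{21},\qquad J\eta\ge C\max W.\tag{3.3}$$
*Then there is a pair $(a,\mu)$ as above, supported in $[-J,J]^{20}$, with*
$$\|\mu\|\le(3LQ)^{20},\qquad V(\mu)\le2(3LQ)^{19},$$
*and with the following properties. Let $\mathcal C(y)$ be the cube of side $2\eta$ centered at $y$. Then $|\Pi(y)|\le1+\sup_{\mathcal C(y)}W$ for every $y$. If $\mathcal C(y)$ lies in one box, then $\big||\Pi(y)|-W(y)\big|\le1$.*

*Proof.* The maps $y\mapsto-y$ and $y_{19}\mapsto y_{19}+\pi$ generate a group of order four that acts freely on the $B:=Q_0Q^{19}$ boxes. Using one independent random sign for each orbit, define a function $\Xi$ that is constant on boxes, is even, changes sign under the second map, and has $|\Xi|=W$. Its Fourier coefficients are real and even, and they vanish if $j_{19}=0$.

The Fourier coefficients of the indicator of a box are bounded by $m(j)/B$, where
$$m(j):=\prod_l\min(1,Q_l/|j_l|).$$
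By Hoeffding's inequality, each of the bounds
$$|\widehat\Xi(j)|\le L\|W\|_2B^{-1/2}m(j)$$
fails with probability at most $4e^{-L^2/16}$. So we can choose the signs so that they all hold on $[-J,J]^{20}$. By (3.3), the right side is at most $(Q/Q_0)m(j)$.

Let $\mu(j):=(Q/Q_0)m(j)$ if $j\in[-J,J]^{20}$ and $j_{19}\ne0$, and let $\mu(j):=0$ otherwise. The bounds on $\|\mu\|$ and $V(\mu)$ follow from
$$\sum_{|j_l|\le J}\min(1,Q_l/|j_l|)\le3LQ_l$$
and the unimodality of $\mu$ in $j_0$.

Let $\Pi$ be the convolution of $\Xi$ with the product of Fejér kernels of degree $J$. Then $|a|\le\mu$. The kernel is a probability density with mass $O(1/(J\eta))$ outside $\mathcal C(0)$. This gives the last two assertions. ∎

Consider a finite family of layers. An *index* $\alpha$ is a layer together with a $j$ for which $\mu(j)>0$. Write $a_\alpha:=a(j)$ and $\mu_\alpha:=\mu(j)$, and let $-\alpha$ be the index with $-j$ in place of $j$. Let $I_\alpha$ be the open interval of length $w$ centered at
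$$x_\alpha:=j_0w+j_1\lambda_1+\dots+j_D\lambda_D.$$
The *overlap* of the family is
$$\sum_{\substack{\alpha'\ne\pm\alpha\\ I_\alpha\cap I_{\alpha'}\ne\emptyset}}\mu_\alpha\mu_{\alpha'}\ +\sum_{I_\alpha\cap I_{-\alpha}\ne\emptyset}\mu_\alpha.$$
A *sign profile* is the profile of a self-reciprocal Littlewood polynomial of degree $2n$.

**Lemma 3.6.** *Suppose a family of at most $n$ layers has overlap at most $1/10$, and all $I_\alpha$ lie in $[-n,n]$. Let $m$ and $V$ be the sums of $\|\mu\|$ and of $V(\mu)$ over the layers. Then there is a sign profile $\xi$ with at most $C(m+V+1)$ jumps such that*
$$G\xi(t)=\sum_{\text{layers}}2\sin(wt/2)\big(\Pi(wt,\lambda_1t,\dots,\lambda_Dt)+e(t)\big)+e_*(t).\tag{3.4}$$
*The error $e$ of an exact layer is zero. For the other layers and all real $t$,*
$$|e(t)|\le C\sqrt{L(\|\mu\|+L)},\qquad|e_*(t)|\le C\sqrt{L(V+1)}.$$

*Proof.* Choose random variables $\zeta_\alpha=\zeta_{-\alpha}\in\{-1,0,1\}$, independently for different pairs $\pm\alpha$, with
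$$\mathbb E\zeta_\alpha=a_\alpha,\qquad\mathbb E|\zeta_\alpha|=\mu_\alpha.$$
Call $I_\alpha$ *selected* if $\zeta_\alpha\ne0$. Let $\mathcal O$ be the number of intersecting pairs of selected intervals. Then $\mathbb E\mathcal O\le1/10$. So with probability at least $4/5$ the selected intervals are disjoint and number at most $10m$.

No point lies in more than $1+\mathcal O$ selected intervals. Taking expectations shows that
$$\chi:=\sum_\alpha\mu_\alpha1_{I_\alpha}\le2.$$
Also $\operatorname{Var}\chi\le V$, since intervals with consecutive values of $j_0$ are adjacent.

Cut $[-n-\frac12,n+\frac12]$ symmetrically at half-integers into $O(V+1)$ pieces, so that $\chi$ has variation at most $2$ inside each piece. Let $\epsilon$ be the even function that equals an independent random sign on each symmetric pair of pieces and vanishes elsewhere. Define
$$\xi:=\sum_\alpha\zeta_\alpha1_{I_\alpha}+\epsilon\Big(1-\sum_\alpha|\zeta_\alpha|1_{I_\alpha}\Big).$$
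On the event above, $\xi$ is a sign profile with $O(m+V+1)$ jumps. We have
$$\xi=\sum_\alpha a_\alpha1_{I_\alpha}+\sum_\alpha\theta_\alpha1_{I_\alpha}+f,$$
where
$$\theta_\alpha:=\zeta_\alpha-a_\alpha-\epsilon(x_\alpha)(|\zeta_\alpha|-\mu_\alpha),$$
$$f:=\epsilon(1-\chi)-\sum_\alpha(|\zeta_\alpha|-\mu_\alpha)(\epsilon-\epsilon(x_\alpha))1_{I_\alpha}.$$
Since $G1_{I_\alpha}(t)=2\sin(wt/2)e^{ix_\alpha t}$, this gives (3.4). Here $e(t)=\sum\theta_\alpha e^{ix_\alpha t}$, summed over the layer, and $e_*=Gf$.

Given $\epsilon$, the $\theta_\alpha$ belonging to different pairs $\pm\alpha$ are independent, centered and bounded, with variance $O(\mu_\alpha)$. They vanish on exact layers. For fixed $t$, Bernstein's concentration inequality gives the stated bound on $e(t)$, except with probability $n^{-10}$.

Next fix the $\zeta_\alpha$, with the selected intervals disjoint. Then $f$ is linear in the random signs. A piece $I$ contributes its sign times
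$$1_I(1-\chi)-\sum_\alpha(|\zeta_\alpha|-\mu_\alpha)(1_I-1_I(x_\alpha))1_{I_\alpha}.$$
Only intervals $I_\alpha$ containing an endpoint of $I$ contribute to this sum, and over them $\sum(|\zeta_\alpha|+\mu_\alpha)\le6$. So the displayed function has variation $O(1)$. Hoeffding's inequality gives the stated bound on $e_*(t)$, except with probability $n^{-10}$.

Finally, $e(t)$ and $e_*(2t)$ are trigonometric polynomials of degree at most $2n+1$. Their maxima are at most twice their maxima over $Cn$ equally spaced points. A union bound finishes the proof. ∎

**Lemma 3.7.** *Let $L^C\le K\le\exp\sqrt{L\log L}$, and put $H:=n^{C\log L/\log K}$. There is a sign profile $\xi$ with at most $K/2$ jumps such that $|G\xi|\ge L$ on $[0,\pi]$ outside at most $H$ intervals, each of length at most $H/n$.*

*Proof.* We group the layers into levels. Each level dominates all the others on its own range of $t$, and amplitudes fall by a power of $L$ from one level to the next.

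*Step 1: parameters.* Let $\delta$ be the largest power of $2$ not exceeding $L^{-200}$. Let $q$ be the largest power of $2$ with $q^{24}\le K$. By the lower bound on $K$, we may assume $q\ge\delta^{-200}$.

Let $R=3^r$ be the least power of $3$ with
$$\log R\ge200L\log(1/\delta)/\log q.$$
Then $R\ge K\ge q$. It suffices to prove the lemma with $R^C$ in place of $H$. That statement is trivial if $R>n/q^{70}$, so assume otherwise.

Let $k\ge0$ be maximal with $R^{k+1}\le n/q^{70}$. For $0\le i\le k$ put
$$w_i:=R^{i+1},\qquad q_i:=q\delta^{2i},\qquad J_i:=\Big\lfloor\frac n{50q^{45}w_i}\Big\rfloor,\qquad\eta_i:=\frac{q^{12}}{J_i}.$$
The choice of $R$ gives $q_i\ge q^{0.99}$. Also $J_i\ge q^{24}$, so $\eta_i\le q^{-12}$.

*Step 2: the layers of level $i$.* Take $v$ and $u$ from Lemma 3.4 with $q_i$ in place of $q$. Put $A=A_i:=(\max|v|)^{21}$. Then
$$cq_i^{21/2}\le A_i\le Cq_i^{21/2},\qquad c\delta^{21}\le A_{i+1}/A_i\le C\delta^{21}.\tag{3.5}$$
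We write $\|x\|$ for the distance from $x$ to $\mathbb Z$. The frequencies are treated as symbols until Step 3. Different levels have no frequency in common.

The *main layer* is exact. It has width $w_i$, frequencies $\lambda_1,\dots,\lambda_{20}$, and
$$\Pi(y)=v(y_0)v(y_1)\cdots v(y_{20}).$$

All other layers come from Lemma 3.5, with $J=J_i$ and $\eta=\eta_i$. Let $Q'$ and $Q''$ be the least powers of $2$ such that
$$(Q')^{10}\ge L^2\delta^{9/8}A,\qquad(Q'')^{10}\ge L^2\delta^{11/2}A.$$
Both lie between $q_i/\delta$ and $q_i^{21/20}$. There are three further kinds of layer.

(A) *Repairing the product.* List the $18$-element subsets of $\{1,\dots,20\}$ as $\Gamma_1,\dots,\Gamma_{190}$. For each $\nu$ take a layer of width $w_i$, with $Q_0=Q=Q'$. Its frequencies are the $\lambda_l$ with $l\in\Gamma_\nu$, followed by one new frequency.

Label its variables as in the main layer. Let $\mathcal E_\nu$ be the union of the closed boxes that meet the set
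$$\Big\{u(y_0)\prod_{l\in\Gamma_\nu}u(y_l)\le\delta^{9/10}\Big\}.$$
Since $u$ is $Cq_i$-Lipschitz, this product is at most $2\delta^{9/10}$ on $\mathcal E_\nu$. By Lemma 3.4 and Markov's inequality, $\mathcal E_\nu$ has measure at most $C\delta^{9/20}$. Take
$$W:=3^\nu\cdot2\delta^{9/10}A\,1_{\mathcal E_\nu},\qquad\text{so that}\quad\|W\|_2\le C\delta^{9/8}A.$$

(B) *Passing to the next level.* Take one layer of width $w_i$, with $19$ new frequencies and $Q_0=Q=Q'$. Let $W:=\delta^{-7}A$ where
$$\delta^{27}<\|y_0/2\pi\|<\delta^{17},$$
and $W:=0$ elsewhere. Then $\|W\|_2\le2\delta^{3/2}A$.

(C) *Repairing the zeros of $\sin(w_it/2)$.* For $1\le s\le r$ take a layer of width $w_i/3^s$, with $19$ new frequencies, $Q=Q''$ and $Q_0=3^sQ''$. Let $W:=\delta^{7/2}A$ where $y_0/2\pi$ is within $3^{-s}\delta^4$ of $\pm1/3$ modulo $1$, and $W:=0$ elsewhere. Then $\|W\|_2^2\,Q_0/Q=4\delta^{11}A^2$.

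In (B) and (C), $W$ is constant on boxes because $Q'$ and $Q''$ are multiples of $\delta^{-27}$. In all cases $\max W\le q^{11}$, and (3.3) holds.

There are $O(L^2)$ layers in all. In the notation of Lemma 3.6,
$$m\le q^{22},\qquad V\le CL^2q^{20}.$$

*Step 3: the frequencies.* Choose the frequencies independently, those of level $i$ being uniform among the integers in $[q^{45}w_i,2q^{45}w_i]$. The definition of $J_i$ ensures that all $I_\alpha$ lie in $[-n,n]$.

Let $\alpha\ne\alpha'$. If they belong to the same layer and differ only in $j_0$, their intervals are disjoint. Otherwise let $i$ be the larger of their levels. We claim that some frequency of level $i$ has a nonzero coefficient in $x_\alpha-x_{\alpha'}$.

Within one layer this is clear. For different levels it holds because $j_D\ne0$ for every index. For two layers of the same level, at least one is not the main layer, and its last frequency occurs in no other layer. This proves the claim.

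It follows that $I_\alpha$ and $I_{\alpha'}$ intersect with probability at most $2q^{-45}$. The expected overlap is at most $2q^{-45}(m^2+m)<1/10$. Fix frequencies with overlap at most $1/10$, and take $\xi$ from Lemma 3.6. It has at most $q^{23}\le K/2$ jumps, and
$$G\xi=g_0+\dots+g_k+e_*,\qquad|e_*|\le L^3q^{10}\le\delta^{21}A_k,\tag{3.6}$$
where $g_i$ is the contribution of level $i$ to (3.4).

*Step 4: the exceptional set.* Put $\tau_i:=w_it/2\pi$. Call $t\ge0$ *exceptional for level $i$* if $\tau_i\le R/2$ and, in some layer of kind (A), (B) or (C) of that level, a coordinate of $(wt,\lambda_1t,\dots,\lambda_{19}t)$ is within $\eta_i$ of one of its cutting points.

The widths and frequencies of level $i$ lie in $[w_i/R,2q^{45}w_i]$, and each coordinate has at most $Rq^2$ cutting points. So the exceptional $t$ are covered by $R^C$ intervals, each of length at most $2\eta_iR/w_i\le R^C/n$.

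Discard these intervals for all $i$. Discard also the interval $0\le\tau_k\le\delta^{27}$, whose length is at most $R^C/n$ by the maximality of $k$.

*Step 5: the size of one level.* Write $\tau=\tau_i$ and $A=A_i$. We claim that
$$|g_i(t)|\le5A\qquad\text{for all }t,\tag{3.7}$$
and that, if $t$ is not exceptional for level $i$,
$$\begin{aligned}|g_i(t)|&\le15A\tau&&\text{if }0\le\tau\le\delta^{27},\\ |g_i(t)|&\ge\delta^{20}A&&\text{if }\delta^{27}<\tau\le1/2,\\ |g_i(t)|&\ge\delta^5A&&\text{if }1/2<\tau\le R/2.\end{aligned}\tag{3.8}$$
We use $4\|\tau\|\le|2\sin\pi\tau|\le7\|\tau\|$ throughout.

The error of a layer from Lemma 3.5 satisfies $|e|\le L^{11}Q^{10}$. So the errors $e$ of kinds (A) and (B) sum to at most $\delta A/4$. The errors of kind (C), including the errors of size $1$ in Lemma 3.5, contribute at most
$$\delta^{21/4}A\min(1,|\tau|)\tag{3.9}$$
to $g_i$.

For (3.7), the main layer contributes at most $2A$. Apart from errors, kind (A) contributes $O(\delta^{9/10}A)$ and kind (C) contributes $O(L\delta^{7/2}A)$. For kind (B), Lemma 3.5 gives $|\Pi|\le1$ unless $\|\tau\|\le2\delta^{17}$, so its contribution is $O(\delta^{10}A)$. This proves (3.7).

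Now suppose $0\le\tau\le R/2$ and $t$ is not exceptional. Let $\Sigma$ be the sum of the values $\Pi$ of the main layer and the layers of kind (A). We show that
$$\delta A-190\le|\Sigma|\le3A/2.\tag{3.10}$$
The upper bound is clear.

If $\prod_{l=0}^{20}u(y_l)\le\delta$, delete the two largest of the factors with $l\ge1$. The remaining product is at most $\delta^{9/10}$, so the point lies in some $\mathcal E_\nu$. Hence, if it lies in none of these sets, the main layer has $|\Pi|\ge\delta A$, and (3.10) holds.

Otherwise let $\nu$ be the largest index for which the point lies in $\mathcal E_\nu$. The main layer then has $|\Pi|\le2\delta^{9/10}A$, and
$$|\Sigma|\ge\big(3^\nu-3^{\nu-1}-\dots-3-1\big)\,2\delta^{9/10}A-190.$$
This proves (3.10).

The layers of width $w_i$ contribute $2\sin(\pi\tau)\,\Sigma'$ to $g_i$, where by (3.10)
$$\tfrac12\delta^{-7}A\le|\Sigma'|\le2\delta^{-7}A\quad\text{if }\delta^{27}<\|\tau\|<\delta^{17},$$
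$$\tfrac12\delta A\le|\Sigma'|\le2A\quad\text{otherwise}.$$

The $s$th layer of kind (C) has $W\ne0$ exactly when $\tau$ is within $\delta^4$ of an integer divisible by $3^{s-1}$ but not by $3^s$. If $\tau\le1/2$ or $\|\tau\|\ge\delta^4$, these layers therefore contribute at most (3.9). In those cases (3.8) follows from the bounds on $\Sigma'$.

In the remaining case $\tau$ is within $\delta^4$ of an integer in $[1,R-1]$. Exactly one layer of kind (C) has $W\ne0$. Its sine factor has modulus at least $1$, so up to (3.9) it contributes at least $\delta^{7/2}A$ in modulus. The layers of width $w_i$ contribute at most $14\delta^4A$. This completes the proof of (3.8).

*Step 6: comparing levels.* Let $t\in[0,\pi]$ be a point that was not discarded. Let $i$ be the least index with $\tau_i>\delta^{27}$. Then $\tau_i\le R/2$.

By (3.5), (3.6) and (3.7), the levels above $i$ and the error $e_*$ contribute $O(\delta^{21}A_i)$.

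If $i>0$, the first line of (3.8) shows that the levels below $i$ contribute at most
$$30A_{i-1}\tau_{i-1}\le C\delta^{-21}A_i\tau_{i-1}.$$
Here we used $R\ge\delta^{-200}$. Since $\tau_{i-1}\le\delta^{27}$, this is always $O(\delta^6A_i)$. If $\tau_i\le1/2$, then $\tau_{i-1}\le1/R$, and it is $O(\delta^{21}A_i)$.

In both cases the lower bound in (3.8) dominates. Therefore $|G\xi(t)|\ge\delta^{20}A_k/2\ge L$. ∎

## 4. Proof of the Theorems

*Proof of Theorem 2.1.* Condition (ii) implies $K\ge2$ and $N\le X$. Put
$$Y:=2KM(\mathrm{NZ}(P)+1),\qquad\Lambda:=Y^{C_2},\qquad r:=\lfloor16M^2\rfloor+1,\qquad\rho:=\Lambda^{3r+3},$$
where $C_2\ge C_0$ is a large absolute constant. Let $m$ be as in Lemma 3.3. Since $K\rho^m\le Y^{CM^2\log K}$, it suffices to prove that $N/E\le K\rho^m$.

Suppose not, and take $h$, $\psi$ and $\mathcal J$ from Lemma 3.3. Put
$$F:=G\varphi_P,\qquad\kappa:=\frac1{\Lambda^2X},\qquad U:=\frac{X^2}E.$$
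By (1.1), $F$ has at most $Y$ zeros in a period. As $X/E\ge\Lambda^6$, we have $\kappa U\ge1$ and $\kappa^{-3}U^{-2}\le E$. Lemma 3.1, applied to $(\varphi_P-\psi)/(2M)$, gives
$$|((F-G\psi)*\omega)(t)|\le CM(2E+Kh)(|t|+\kappa)\le\Lambda h(|t|+\kappa).$$

For $1\le l\le r$ apply Lemma 3.2 with $\sigma:=(\Lambda^{3l}h)^{-1}$. We have $\sigma\le1$. We have $\kappa\le\sigma\Lambda^{-2}$ because $1/\sigma\le\rho h\le X$. Hypothesis (a) follows from the last display. Hypothesis (b) holds because $9K^4\le\Lambda$ and $\Lambda/\sigma\le\rho h$.

So for each $l$ at least $|\mathcal J|^2/(8M^2)$ triples satisfy
$$\Lambda^{3l-1}h<|x_1+x_2+x_3|\le\Lambda^{3l+2}h.$$
These $r$ ranges are disjoint and lie below $\rho h/2$. Together they contain more than $2|\mathcal J|^2$ triples, which contradicts Lemma 3.3(c). ∎

*Proof of Corollary 2.2.* The polynomial $P_1:=(1+z+\dots+z^{k-1})P$ is self-reciprocal, and its coefficients are integers of modulus at most $kM$. Its profile has $K$ jumps, and
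$$\mathrm{NZ}(P_1)=\mathrm{NZ}(P)+k-1,\qquad\mathrm{NC}(P_1)\ge\mathrm{NC}_k(P).$$
The profile has a constant nonzero value on some interval of length $N:=\mathrm{NC}(P_1)/K$, and it vanishes far from the origin. Apply Theorem 2.1 to $P_1$ with $\varphi=\varphi_{P_1}$, $E=1$ and $X$ large. We may assume $c\le1/2$, so that $K^{c/\log K}\le2$. ∎

*Proof of Corollary 2.3.* Write $2T_{\mathcal A}(t)=e^{-int}P(e^{it})$ with $n:=\max\mathcal A$. Then $P$ is self-reciprocal with coefficients in $\{0,1,2\}$.

Let $\varphi$ equal $\varphi_P$ on the unit intervals centered at the integers $j$ with $X/B\le|j|\le BX$, and let it vanish elsewhere. It has at most $4K$ jumps. Apply Theorem 2.1 with $2X$ in place of $X$ and with
$$E:=\frac{8X}B,\qquad N:=\frac X{(K+1)\sqrt B}.$$
Since $N/E=\sqrt B/(8(K+1))$, the corollary follows. ∎

*Proof of Theorem 2.4.* We use the profile $\xi$ of Lemma 3.7, with $n$ comparable to $N$. If necessary we first decrease $K$ to $\exp\sqrt{\log n\log\log n}$, which changes only the constants.

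For $Z(N,K)$ take $n:=\lfloor N/2\rfloor$ and
$$\mathcal A:=\{1\le j\le n:\ \xi(j)=1\}\cup\{n+1,\dots,n'\},$$
where $n'\le2N$ is chosen so that $|\mathcal A|=N$. This set is a union of at most $K$ intervals. Let $f$ equal $2$ on the unit intervals centered at the points of $\pm\mathcal A$, and let it vanish elsewhere. Then $\operatorname{Var}(f-\xi)=O(1)$, so
$$Gf(t)=8\sin(t/2)\,T_{\mathcal A}(t)=G\xi(t)+O(1).$$

For $Z_{\mathcal L}(N,K)$ with $N$ even, take $n:=N/2$ and $f:=\xi$.

If $N$ is odd, write $N=4n+1$ or $N=4n+3$. Take $f(x):=\xi(x/2)$, and in the second case append a coefficient $1$ at each end. Then $f$ is the profile of a self-reciprocal Littlewood polynomial of degree $N$ with at most $K$ sign changes, and
$$Gf(t)=G\xi(2t)+O(1).$$
Note that $|G\xi|$ is even and $2\pi$-periodic.

In every case $|Gf|\ge1$ on $[0,\pi]$ outside at most $2H$ closed intervals of total length at most $H^2/n$. We claim that $Gf$ has $O(H^2)$ zeros in $[0,\pi]$. If $H^2\ge n$, this follows from the degree.

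Otherwise the intervals do not cover $[0,\pi]$. Each component of their union, of length $\ell$ say, then has an endpoint $t_0$ with $|Gf(t_0)|\ge1$. For complex $z$ we have
$$|Gf(z)|\le Cn\,e^{Cn|\operatorname{Im}z|}.$$
Jensen's formula on the disc of radius $e\ell$ about $t_0$ shows that the component contains $O(L+n\ell)$ zeros, counted with multiplicity. Summing over the components gives $O(HL+H^2)=O(H^2)$, as claimed.

By symmetry there are $O(H^2)$ zeros in a period, and the theorem follows. ∎

*Proof of Corollary 2.5.* Apply Corollary 2.2 with $k=1$ and $M=2$, either to the Littlewood polynomial or to the polynomial associated with $2T_{\mathcal A}$. In both cases $\mathrm{NC}(P)\ge N$ and $\mathrm{NC}((z-1)P)\le4K+2$. Hence, for every $K\ge2$,
$$Z(N,K)+1,\ Z_{\mathcal L}(N,K)+1\ge cK^{-1}N^{c/\log K}.\tag{4.1}$$
If $\log K$ is at most a sufficiently small multiple of $\sqrt{\log N}$, the factor $cK^{-1}$ and the term $1$ are absorbed by decreasing the constant in the exponent. The upper bound is Theorem 2.4. ∎

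*Proof of Corollary 2.6.* By (4.1),
$$\log^2\big(K+Z(N,K)\big)\ge c\log N$$
for every $K\ge2$, and likewise for $Z_{\mathcal L}$. For the upper bound take $K=\big\lfloor\exp\sqrt{\log N\log\log N}\big\rfloor$ in Theorem 2.4. ∎
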